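\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\val}{\operatorname{val}}

\title{Packing Largest Equal Squares in a Polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a polygon with holes and a number $k$, the geometric dispersion problem asks for $k$ equal axis-parallel squares, as large as possible, that fit in the polygon without overlapping.
For rectilinear polygons we give a polynomial time $4/3$-approximation algorithm, and we prove that no smaller factor is possible unless P $=$ NP.
This closes the gap between $14/13$ and $3/2$ left by Baur and Fekete.
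For polygons without holes we give an approximation scheme.
\end{abstract}

\section{Introduction}

The study of approximation algorithms for \emph{geometric dispersion} in polygons goes back to Baur and Fekete~\cite{BF}.
We are given a polygon $P$, possibly with holes, and a number $k$.
We must choose $k$ points of $P$ that are far from each other and far from the boundary.
In the $L_\infty$ metric, with distances to the boundary counted twice, this is a packing problem: find the largest $\delta$ such that $k$ axis-parallel $\delta\times\delta$ squares with disjoint interiors fit in $P$.

The problem models the placement of facilities that should stay away from one another and from inhabited areas.
It also arises when a prescribed number of equal labels or parts must fit in a given region.
In these settings one may compromise on the size of the squares, but not on their number.

Deciding whether $k$ unit squares fit is NP-hard~\cite{FPT}.
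If the size is fixed and the number is to be maximized, then the shifting strategy of Hochbaum and Maass~\cite{HM} gives a polynomial time approximation scheme (PTAS).
Maximizing the size is harder.
For rectilinear polygons, Baur and Fekete gave a $3/2$-approximation algorithm and proved that a factor below $14/13$ would imply P $=$ NP.
To our knowledge, neither bound has been improved since.

\paragraph*{Our Results}
We show that the best factor achievable in polynomial time is exactly $4/3$, assuming P $\ne$ NP.

Our proofs also apply when the boundary is given a different weight.
Fix a rational $\lambda\in(0,1]$, and ask for points at distance at least $\delta$ from each other and at least $\lambda\delta$ from the boundary.
Square packing is the case $\lambda=1/2$.
We achieve the factor
\[
f_\lambda=\frac{2+4\lambda}{1+4\lambda},
\]
and we prove that it is optimal for every $\lambda\le 1/2$.
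See Table~\ref{table:bounds}.

\begin{table}[ht]
\centering
\begin{tabular}{c|cccc}
 & squares~\cite{BF} & squares & $0<\lambda\le 1/2$ & $1/2<\lambda\le 1$\\
\hline
upper bound & $3/2$ & $4/3$ & $f_\lambda$ & $f_\lambda$\\
lower bound & $14/13$ & $4/3$ & $f_\lambda$ & not addressed
\end{tabular}
\caption{Approximation factors for dispersion in rectilinear polygons with holes. The last three columns are proved here. The lower bounds assume P $\ne$ NP.}
\label{table:bounds}
\end{table}

For rectilinear polygons the running time is polynomial even if $k$ is written in binary, although the exponent is large.
With running time polynomial in $k$, we also obtain the factor $f_\lambda+\eps$ for polygons with edges of any slope, and the factor $1+\eps$ for packing squares in polygons without holes.

The main tool is a way to cut two packings at the same place, near any line of slope $-1$.
The lower part of either packing can then be joined to the upper part of the other, and no square is lost, provided that the squares shrink to $3/4$ of their size.
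This leads to a local search that alternates between two families of diagonal strips.

\paragraph*{Background.}
When the points must be chosen from a finite metric space, a greedy algorithm gives the factor $2$, and this is optimal unless P $=$ NP~\cite{RRT}.
Baur and Fekete do better because shrinking the squares makes room for additional ones, which compensate for those lost by the PTAS.
Benkert et al.~\cite{Benkert} obtained the same factor $3/2$ for packing discs among unit disc obstacles.

Abrahamsen and Stade~\cite{AS} proved that packing unit squares is NP-hard even in simple rectilinear polygons.
For maximizing the number of unit squares there is a recent near-linear time approximation scheme~\cite{EPTAS}.
Shrinking has also been used for independent sets of rectangles.
With slight shrinking one can come within a factor $1+\eps$ of the optimum number in polynomial time~\cite{ACW}, or reach the optimum number in fixed-parameter tractable time~\cite{PLW}.
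We need the optimum number in polynomial time.

Several of our ingredients are standard.
Strips of bounded width are solved by dynamic programming, as in Agarwal et al.~\cite{AKS}.
Analyzing local search by exchanging pieces with an optimum solution is also well established, see e.g.~\cite{CH}; the usual analysis loses some objects along the cuts, and ours loses none.
Our reduction starts from a grid drawing of a planar graph, as in Clark et al.~\cite{CCJ}.

\paragraph*{Definitions and Preliminaries}
All distances are in the $L_\infty$ norm $\|\cdot\|$, and all squares are axis-parallel.
The \emph{radius} of a square is half its side length.
A set is \emph{$r$-separated} if any two of its points are at distance at least $r$.

The polygon $P$ is closed and connected, and has $n$ vertices with integer coordinates in $[0,D]$.
The \emph{clearance} $\cl(p)$ of a point $p$ is its distance to the complement of $P$.
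Moving a point by distance $d$ changes its clearance by at most $d$.
The \emph{value} of a set $S$ of $k\ge 2$ points is
\[
\val(S)=\min\Bigl\{\ \min_{p\ne q\in S}\|p-q\|,\ \ \min_{p\in S}\cl(p)/\lambda\ \Bigr\},
\]
and $\delta^*$ is the maximum value.
An \emph{$f$-approximation} is a set of $k$ points of value at least $\delta^*/f$.
We write $\mu_\lambda=\lambda/(1+2\lambda)$, so that
\begin{equation}\label{eq:mu}
2\lambda-\mu_\lambda=\lambda(1+2\mu_\lambda)
\qquad\text{and}\qquad
f_\lambda=\frac{2}{1+2\mu_\lambda}.
\end{equation}
Note that $\mu_\lambda\le 1/3$, and that $\mu_\lambda\le 1/4$ if $\lambda\le1/2$.

\section{Approximating the decision problem}
\label{sec:decision}

We first assume that the target distance is $2$ and that the possible positions form a finite set $F$ of rational points.
We may move the chosen points a little, and we must choose at least as many points as an optimum solution does.

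\begin{theorem}\label{thm:spread}
Let $\mu\in(0,1/3]$ be rational.
There is a polynomial time algorithm {\sc Spread}$(F)$ that returns a $(1+2\mu)$-separated set $S$ such that every point of $S$ is within distance $\mu$ of $F$, and $|S|\ge|O|$ for every $2$-separated set $O\subseteq F$.
\end{theorem}

To picture the case $\mu=1/4$, regard $F$ as the centres of a family of $2\times2$ squares.
The output describes non-overlapping $\frac32\times\frac32$ squares, each contained in a member of the family.

Let $u=(\mu,\mu)$.
A \emph{placement} is a set $A\subseteq F$ together with a \emph{shift} $\sigma(p)\in\{-u,0,u\}$ for each $p\in A$, such that
\begin{equation}\label{eq:placement}
\bigl\|(p+\sigma(p))-(q+\sigma(q))\bigr\|\ge 1+2\mu
\end{equation}
for all distinct $p,q\in A$.
The set $A$ itself is then $1$-separated.
Two points at distance at least $3$ satisfy~\eqref{eq:placement} whatever their shifts are.

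The \emph{height} of a point $p=(x(p),y(p))$ is $h(p)=(x(p)+y(p))/2$.
Heights always refer to the unshifted points, and $|h(p)-h(q)|\le\|p-q\|$.
For an integer $s$ we define three periodic sets of heights:
\[
C_s=[s-10,s+30]+80\Z,\qquad
N_s=[s-7,s+27]+80\Z,\qquad
W_s=[s+13,s+87]+80\Z .
\]
The sets $N_s$ and $W_s$ describe narrow and wide diagonal strips, which overlap and together cover the plane.
A placement is \emph{$s$-clean} if its points with heights in $C_s$ are $2$-separated before shifting.
Two placements \emph{agree outside} a set $I$ if they have the same points with heights outside $I$, and give these points the same shifts.

\paragraph*{Algorithm {\sc Spread}$(F)$.}
\begin{enumerate}
\item Set $A:=\emptyset$ and $s:=0$.
\item Find a largest placement $A'$ that agrees with $A$ outside $W_s$ and is $(s+40)$-clean.
\item If $|A'|>|A|$, then set $A:=A'$ and $s:=s+40$, and go to Step 2.
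\item Find a largest placement $B$ that agrees with $A$ outside $N_s$. It need not be clean.
\item Return the shifted points of $B$.
\end{enumerate}
The placement $A$ is $s$-clean throughout.
In Step 2 a suitable placement always exists: since $C_{s+40}\subseteq W_s$, we could delete all points of $A$ with heights in $W_s$.

\subparagraph*{Implementation and Runtime.}
Step 2 is executed at most $|F|+1$ times, so it suffices to implement Steps 2 and 4 in polynomial time.
Let $I$ be $W_s$ or $N_s$, respectively.
The points of $A$ with heights outside $I$ are fixed.
A \emph{candidate} is a point of $F$ with height in $I$, together with a shift, that satisfies~\eqref{eq:placement} with every fixed point.
Two candidates \emph{conflict} if they violate~\eqref{eq:placement}; this includes two candidates that use the same point.
In Step 2 they also conflict if their points are at distance less than $2$ and both have heights in $C_{s+40}$.
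We need a largest conflict-free set of candidates.

Conflicting candidates have points at distance less than $3$.
The intervals of $I$ are at least $6$ apart, so each non-empty strip can be treated on its own.
Scan the candidates of a strip by increasing $x$-coordinate of their points, and accept or reject each in turn.
Later decisions depend only on the accepted candidates whose $x$-coordinate is within $3$ of the current one.
Their points are $1$-separated and lie in a parallelogram of bounded diameter, so there are $O(1)$ of them.
Using this set as the state, we obtain a dynamic program with $|F|^{O(1)}$ states.

\paragraph*{Correctness.}
The following exchange property says that if Step 2 makes no progress, then Step 4 succeeds.

\begin{lemma}\label{lem:exchange}
Let $A$ be an $s$-clean placement and let $O\subseteq F$ be $2$-separated.
There are placements $A_N$ and $A_W$ such that
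\begin{enumerate}
\item[(1)] $A_N$ agrees with $A$ outside $N_s$,
\item[(2)] $A_W$ agrees with $A$ outside $W_s$ and is $(s+40)$-clean, and
\item[(3)] $|A_N|+|A_W|=|A|+|O|$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:spread}]
Apply Lemma~\ref{lem:exchange} to the final $A$ and $s$.
We have $|A_W|\le|A'|\le|A|$, and therefore $|B|\ge|A_N|\ge|O|$.
The other properties of the output hold because $B$ is a placement.
\end{proof}

To prove the lemma we cut $A$ and $O$ into diagonal slabs and swap every second slab.
A straight cut would not do, since it could pass between a point of $A$ and a nearby point of $O$.
The next claim repairs such a cut.
Here and in the proof of the lemma, a point that belongs to both of the given sets is treated as two elements, one from each set.

\begin{claim}\label{claim:cut}
Let $X$ and $Y$ be finite $2$-separated sets, and let $c$ be a number.
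The elements of $X$ and $Y$ can be labelled \emph{low} or \emph{high} so that:
\begin{enumerate}
\item[(a)] low elements have height less than $c+1$, and high elements have height greater than $c$;
\item[(b)] if $p$ is low, $q$ is high, and they come from different sets, then $x(q)\ge x(p)+1$ or $y(q)\ge y(p)+1$.
\end{enumerate}
\end{claim}
\begin{proof}
Draw an arc from $p$ to $q$ whenever they come from different sets, $x(q)<x(p)+1$, and $y(q)<y(p)+1$.
Call an element low if it can be reached by a directed path, possibly of length zero, from an element of height at most $c$.
Call all other elements high.
Then (b) holds, and high elements have height greater than $c$.

Let $p_0,p_1,\dots,p_m$ be a simple directed path with $h(p_0)\le c$.
The elements $p_i$ and $p_{i+2}$ are distinct and come from the same set, so $\|p_{i+2}-p_i\|\ge2$.
Both coordinates of $p_{i+2}-p_i$ are less than $2$, so one of them is at most $-2$.
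Their sum is therefore negative, that is, $h(p_{i+2})<h(p_i)$.
Since $h(p_0)\le c$ and $h(p_1)<h(p_0)+1$, the whole path has height less than $c+1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exchange}]
Call the numbers in $\{s,s+20\}+80\Z$ \emph{cuts}.
Let $t(p)$ be the distance from $h(p)$ to the nearest cut.
Then $|t(p)-t(q)|\le\|p-q\|$, and $t(p)\le10$ if and only if $h(p)\in C_s$.

For each cut $c$, apply Claim~\ref{claim:cut} to the elements of $A$ and of $O$ with heights in $[c-10,c+10]$.
This is possible because $A$ is $s$-clean.
Label the remaining elements low or high for $c$ according to whether their heights are below or above $c$.
By (a), an element that is low for one cut is low for all larger cuts.
For consecutive cuts $c<c'$, the \emph{slab} between them consists of the elements that are high for $c$ and low for $c'$.
Their heights lie in $(c,c'+1)$.
Every element is in exactly one slab.
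A slab is \emph{narrow} if $c'-c=20$ and \emph{wide} if $c'-c=60$; the two kinds alternate.

Let $A_N$ consist of the elements of $O$ in narrow slabs and the elements of $A$ in wide slabs.
Let $A_W$ consist of all other elements.
Assign shifts as follows.
\begin{itemize}
\item If $t(p)\le4$, then $p$ gets shift $-u$ if it is low for the nearest cut, and $u$ if it is high.
\item If $p$ comes from $A$ and $t(p)>7$, then $p$ keeps its shift. We call such an element \emph{old}.
\item All other elements get shift $0$.
\end{itemize}

We verify~\eqref{eq:placement} for two elements $p,q$ that are both in $A_N$ or both in $A_W$.
We may assume $\|p-q\|<3$, so they lie in the same slab or in consecutive slabs.

\smallskip\noindent{\bf Case 1.} They lie in consecutive slabs.
Then they come from different sets.
Say $p$ is low and $q$ is high for the cut $c$ between the slabs.
By (a), both heights lie in $(c-3,c+4)$, so $p$ has shift $-u$ and $q$ has shift $u$.
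By (b), the shifted points differ by at least $1+2\mu$ in some coordinate.

\smallskip\noindent{\bf Case 2.} They lie in the same slab.
Then they come from the same set.
If both are old, then~\eqref{eq:placement} is inherited from $A$.
Otherwise they come from $O$, or they come from $A$ and satisfy $t(p),t(q)\le10$.
Either way, $\|p-q\|\ge2$.

Their shifts cannot be $u$ and $-u$.
Indeed, an old element is more than $3$ away from any element with $t\le4$, so two non-zero shifts would force $t(p),t(q)\le4$.
But then $p$ and $q$ have the same nearest cut and the same label for it, hence the same shift.
So the shifts differ by at most $\mu$, and the shifted points are at distance at least $2-\mu\ge1+2\mu$.

\smallskip
In particular, neither set contains two copies of one point, since these would violate~\eqref{eq:placement}.
So $A_N$ and $A_W$ are placements, and (3) holds.
An element with height outside $N_s$ lies in a wide slab and has $t>7$, which gives (1).
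An element with height outside $W_s$ lies in a narrow slab and has $t>7$, so $A_W$ agrees with $A$ outside $W_s$.
Finally, an element with height in $C_{s+40}=[s+30,s+70]+80\Z$ lies in a wide slab.
All such elements of $A_W$ come from $O$, so $A_W$ is $(s+40)$-clean.
\end{proof}

\section{Approximating the optimization problem}
\label{sec:optimization}

We now return to polygons.
We must find the right target distance and a finite set of positions.

\begin{theorem}\label{thm:opt}
Fix a rational $\lambda\in(0,1]$ and $\eps>0$.
\begin{enumerate}
\item[(i)] For rectilinear polygons there is an $f_\lambda$-approximation algorithm with running time polynomial in $n$, $\log D$ and $\log k$.
\item[(ii)] For arbitrary polygons there is an $(f_\lambda+\eps)$-approximation algorithm with running time polynomial in $n$, $\log D$ and $k$.
\item[(iii)] For polygons without holes and $\lambda\ge1/2$ there is a $(1+\eps)$-approximation algorithm with running time polynomial in $n$, $\log D$ and $k$.
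\end{enumerate}
\end{theorem}

Each algorithm tries polynomially many targets $\delta$ and keeps the best solution found.
For each target we scale the plane so that $\delta=2$, and we let
\[
R=\{p:\cl(p)\ge2\lambda\}.
\]
If $\delta\le\delta^*$, then $R$ contains a $2$-separated set of $k$ points.
A run that produces fewer than $k$ points is ignored, and surplus points are discarded.
Throughout, {\sc Spread} is run with $\mu=\mu_\lambda$.

\subsection{Optimization problem for rectilinear polygons}

We use the following description of an optimum solution.
The proof, which pushes all points left and down, follows the argument of Biedl et al.~\cite{Biedl} for distant representatives of rectangles.

\begin{lemma}\label{lem:candidates}
If $P$ is rectilinear, then $\delta^*=(b-a)/(j+2\lambda)$ for some vertex coordinates $a,b$ and some integer $0\le j<k$.
Moreover, in some optimum solution every coordinate has the form $a+(\lambda+j)\delta^*$, where $a$ is a vertex coordinate and $0\le j<k$ is an integer.
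\end{lemma}
\begin{proof}
The horizontal and vertical lines through the vertices divide the exterior of $P$ into rectangles, some unbounded.
Let $\delta>0$.
A point $p$ is at distance at least $\lambda\delta$ from such a rectangle if and only if, for one of its sides, the corresponding inequality $x(p)\ge a+\lambda\delta$ or $x(p)\le b-\lambda\delta$ (or the same with $y$) holds.
Two points are at distance at least $\delta$ if and only if, in some order, they satisfy $x(q)\ge x(p)+\delta$ or $y(q)\ge y(p)+\delta$.

Take an optimum solution.
For each of these conditions select an inequality that it satisfies with $\delta=\delta^*$.
Add the inequalities saying that each point lies at least $\lambda\delta$ inside the bounding box of $P$.
For any $\delta>0$, a solution of the resulting system has value at least $\delta$.

In each coordinate the inequalities between points form an acyclic graph.
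Set each coordinate to the least value allowed by its lower bounds.
This is the maximum of $a+(\lambda+j)\delta$ over all chains that consist of a bound $a+\lambda\delta$ followed by $j<k$ inequalities between points.
The system is feasible if and only if these values obey the upper bounds.
This is a finite list of conditions of the form $(j+2\lambda)\delta\le b-a$.
All of them hold for $\delta^*$, and one is tight because $\delta^*$ is maximum.
\end{proof}

Let $k_0=21(110n)^2$, and suppose first that $k<k_0$.
We try the $O(n^2k)$ positive targets $\delta$ of the form in Lemma~\ref{lem:candidates}.
For each, let $F$ consist of the $O(n^2k^2)$ points that have both coordinates of the form $a+(\lambda+j)\delta$ and have clearance at least $\lambda\delta$.
Scale so that $\delta=2$ and run {\sc Spread}$(F)$.
For the target $\delta^*$ we get at least $k$ points that are $(1+2\mu)$-separated and have clearance at least $2\lambda-\mu$.
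By~\eqref{eq:mu} their value is at least $2/f_\lambda$, as required.

For larger $k$, most points of a solution lie in long rows, and shrinking alone gains enough of them.
This is the effect exploited in~\cite{BF}.
In this case the output is a list of rectangular grids of points.

\begin{lemma}\label{lem:large}
Let $P$ be rectilinear and $k\ge k_0$.
If $R$ contains a $2$-separated set $O$ of $k$ points, then in polynomial time we can find a $1.8$-separated subset of $R$ with at least $k$ points, given as $O(n^2)$ grids.
\end{lemma}
\begin{proof}
The compact set $R$ is a union of vertices, edges and cells of an arrangement of at most $2n$ vertical and $2n$ horizontal lines, namely the lines at distance $2\lambda$ from the vertices of $P$.
Call the open strip between two consecutive parallel lines \emph{thick} if its width is at least $110$.
For each thick vertical strip, form a \emph{piece} from the points of $R$ in it.
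For each thick horizontal strip, form a piece from the points of $R$ in it that are in no thick vertical strip.
The rest of $R$ is covered by $(2n)^2$ half-open squares of side $110$.
So it contains at most $(110n)^2\le k/21$ points of $O$.

Each piece is the product of an open interval $J$ of length $w\ge110$ and a union $K$ of $O(n)$ closed intervals.
The left-to-right greedy algorithm finds a largest $2$-separated subset $K'$ of $K$, as $O(n)$ arithmetic progressions.
Covering $J$ by half-open intervals of length $2$ shows that the piece contains at most $(w/2+1)|K'|$ points of $O$.
Let $J'\subset J$ be a longest progression with step $1.8$ that stays at distance at least $2$ from both ends of $J$.
Since $w\ge110$,
\[
|J'|\ge(w-4)/1.8\ge1.05\,(w/2+1).
\]
Output the product of $J'$ and $K'$ for each piece.
The margins ensure that points from different pieces are at distance at least $2$.
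The number of points is at least $1.05\,(k-k/21)=k$.
\end{proof}

Since $P$ contains a unit square, $1/(k+1)\le\delta^*\le D$.
For $k\ge k_0$ we try the $O(\log(kD))$ targets $1.05^i/(k+1)$ in this range.
The factor obtained is at most $1.05/0.9<6/5\le f_\lambda$.
This proves part (i) of Theorem~\ref{thm:opt}.

\subsection{Optimization problem for arbitrary polygons}
\label{sec:general}

Choose a small constant $\eta>0$ such that $1/\eta$ is an integer.
The polygon contains a triangle with integer vertices, and hence a square of side $\Omega(1/D)$.
So $\delta^*$ lies between $\Omega(1/(kD))$ and $D$.
We try a geometric sequence of targets with ratio $1+\eta$ that covers this range.
One of them satisfies $\delta\le\delta^*\le(1+\eta)\delta$, and we analyze that one, scaled so that $\delta=2$.
Let $O\subseteq R$ be a $2$-separated set of $k$ points.

The set $R$ is obtained from $P$ by removing the open convex polygon $e+(-2\lambda,2\lambda)^2$ for every edge $e$.
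So $R$ is a union of faces, of dimension $0$, $1$ or $2$, of an arrangement of $O(n)$ lines.
If one of these faces has diameter at least $2k$, then we place $k$ points along a segment in it and obtain value at least $2$.

Otherwise, tile the plane with half-open \emph{cells} of side $\eta$.
Only $O(n^2k^2/\eta^2)$ cells meet $R$, and we can list them face by face.
Let $F$ be the set of their centres.
Every point of $F$ has clearance at least $2\lambda-\eta/2$.
Rounding $O$ to cell centres gives a $(2-\eta)$-separated subset of $F$ with $k$ points.
Apply Theorem~\ref{thm:spread} with all distances multiplied by $1-\eta/2$.
We get at least $k$ points that are $(1-\eta/2)(1+2\mu)$-separated and have clearance at least $2\lambda-\eta/2-\mu$.
By~\eqref{eq:mu} their value is at least $2/f_\lambda-O(\eta)$.
Taking $\eta$ small enough proves part (ii).

\subsection{Optimization problem for polygons without holes}

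Suppose that $P$ has no holes and $\lambda\ge1/2$.
We proceed as in Section~\ref{sec:general} up to the construction of $F$.
Group the cells into half-open square \emph{blocks} of side $M=8/\eta$.
Call a block \emph{deep} if it is contained in $R$.

A block contains at most $(M/2)^2$ points of $O$.
In each deep block we place a square grid of points with spacing $2-\eta$, leaving a margin of $2$ on each side.
Since $(M-4)/(2-\eta)=M/2$, this grid has at least $(M/2)^2$ points.

Let $H$ be the graph whose vertices are the points of $F$ outside the deep blocks, with an edge between any two at distance less than $2-\eta$.
The points of $O$ outside the deep blocks round to an independent set of $H$.
Hence a maximum independent set of $H$, together with the grids, gives at least $k$ points of value at least $2-\eta$.
In graphs of bounded treewidth a maximum independent set can be found in linear time, by dynamic programming on a tree decomposition~\cite{Bod96}.
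So the following claim proves part (iii).

\begin{claim}
The treewidth of $H$ is bounded by a function of $\eta$.
\end{claim}
\begin{proof}
Constants in this proof may depend on $\eta$.
Draw the edges of $H$ as segments.
Every vertex has clearance at least $1-\eta/2$, so the drawing lies in $P$.
Turn it into a plane graph $H'$ by adding a vertex at each crossing and merging overlapping parts of edges.
Since $P$ has no holes, its complement lies in the outer face of $H'$.

Every vertex of $H$ shares its block with a point of clearance less than $2\lambda\le2$.
So every vertex of $H'$ is joined to the outer face by a segment of length at most $M+4$.
Such a segment meets $O(1)$ vertices and edges of $H'$, because $F$ is $\eta$-separated and all edges are shorter than $2$.
Thus $H'$ is $j$-outerplanar for some $j=O(1)$.
A $j$-outerplanar graph has treewidth at most $3j-1$~\cite{Bod98}.

For a vertex $v$ of $H$, let $Z_v$ consist of $v$ and the vertices of $H'$ on the edges of $H$ incident to $v$.
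Each $Z_v$ is connected in $H'$, the sets of adjacent vertices intersect, and each vertex of $H'$ lies in $O(1)$ of the sets.
Take a tree decomposition of $H'$ of width $O(1)$, and replace each bag by the set of all $v$ such that $Z_v$ meets it.
This is a tree decomposition of $H$ of width $O(1)$.
\end{proof}

\section{Hardness results}
\label{sec:hardness}

We now show that the factor in Theorem~\ref{thm:opt}(i) cannot be improved when $\lambda\le1/2$.

\begin{theorem}\label{thm:hard}
Fix a rational $\lambda\in(0,1/2]$ and a constant $f<f_\lambda$.
If dispersion in rectilinear polygons with holes has a polynomial time $f$-approximation algorithm, then P $=$ NP.
This holds even if $k$ and the coordinates are written in unary.
\end{theorem}

Write $\mu=\mu_\lambda\le1/4$, and fix a rational $\eps>0$ with $f<(1-\eps)f_\lambda$.
We reduce from maximum independent set in planar graphs of maximum degree $3$, which is NP-hard~\cite{GJ}.
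Components can be treated separately, so let $G$ be such a graph that is connected and has an edge.
Given $G$ and a positive integer $j$, we construct $P$ and $k$ with the following properties.

\begin{claim}\label{claim:yes}
If $G$ has an independent set of size $j$, then $\delta^*\ge2(1-\eps)$.
\end{claim}

\begin{claim}\label{claim:no}
If $G$ has no independent set of size $j$, then $\delta^*\le1+2\mu$.
\end{claim}

The ratio of the two bounds is $(1-\eps)f_\lambda>f$.
So an $f$-approximation distinguishes the two cases, and Theorem~\ref{thm:hard} follows.

\paragraph*{Reduction details}
Call two points \emph{adjacent} if their difference is $(\pm1,\pm1)$, $(\pm1,\pm\frac12)$ or $(\pm\frac12,\pm1)$.
A \emph{scaffold} is a finite point set in which any two points are adjacent or at distance at least $2$, and no three points are pairwise adjacent.

\subparagraph*{Drawing.}
In polynomial time we can draw $G$ on an integer grid of polynomial size, with vertices at grid points and edges as internally disjoint grid paths~\cite{Valiant}.
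Scale the drawing by $20$, so that each unit segment becomes a \emph{run} of $20$ steps.
Take all integer points on the drawing and apply the map $(x,y)\mapsto(x+y,x-y)$, which turns $L_1$ distances into $L_\infty$ distances.
The result is a scaffold.
Its adjacency graph is $G$ with every edge replaced by a path of even length.

\subparagraph*{Parity gadget.}
On each edge choose one run.
Up to reflections, all its steps are $(1,1)$.
Replace the middle four steps by the five steps
\[
(1,\tfrac12),\quad(1,\tfrac12),\quad(1,1),\quad(\tfrac12,1),\quad(\tfrac12,1),
\]
which have the same sum.
Both coordinates increase along the run, and any two consecutive steps have a $1$ in the same coordinate.
So non-consecutive points of the run are at distance at least $2$.
The new points are within distance $2$ of the midpoint of the run, and this midpoint is at distance at least $10$ from all other original runs.
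Hence we again have a scaffold, which we call $V$.

Each edge $e$ of $G$ is now a path with an even number $2m_e$ of inner vertices.
Subdividing an edge twice increases the independence number by exactly one.
Set $k=j+\sum_e m_e$.
Then $G$ has an independent set of size $j$ if and only if $V$ has $k$ pairwise non-adjacent points.

\subparagraph*{Polygon.}
Centre a closed square of radius $\rho=2\lambda(1-\eps)<1$ at each point of $V$, and call these squares \emph{rooms}.
If $\lambda>1/4$, we take $\eps$ small enough that $\rho>1/2$.
Then rooms of adjacent points overlap, all other pairs of rooms are disjoint, and we let $P$ be the union of the rooms.

If $\lambda\le1/4$, then any two rooms are at distance at least $1-2\rho>0$.
Fix a positive rational $\gamma<\min\{(1-2\rho)/2,\ 2\lambda\eps\}$.
We obtain $P$ by joining the rooms with rectilinear corridors of total area less than $\gamma^2$.

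In both cases, scaling by a polynomially bounded factor makes all coordinates integers.
We work with the unscaled polygon.

\paragraph*{Reduction correctness}

\begin{proof}[Proof of Claim~\ref{claim:yes}]
Choose $k$ pairwise non-adjacent points of $V$.
They are $2$-separated and have clearance at least $\rho$, so their value is at least $2(1-\eps)$.
\end{proof}

For the other direction we show that a large square cannot slide from one position of the scaffold to the next.
For $v\in V$, let $U_v$ be the open square of radius $1$ centred at $v$.

\begin{lemma}\label{lem:confine}
Let $Q$ be a closed square of radius $r\in(3/4,1)$ that is contained in $\bigcup_{v\in V}U_v$.
Then $Q\subseteq U_v$ for some $v\in V$.
\end{lemma}
\begin{proof}
Let $q$ be the centre of $Q$ and let $v$ be a point of $V$ nearest to $q$.
Translate so that $v=(0,0)$; then $\|q\|<1$.
Write $Q=[a,a+2r]\times[b,b+2r]$, and suppose that $Q\not\subseteq U_v$.
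The definition of a scaffold is invariant under the symmetries of the square, so we may assume $a+2r\ge1$.
Then $Q\cap\partial U_v$ contains the non-empty segment
\[
T=\{1\}\times\bigl([b,b+2r]\cap[-1,1]\bigr).
\]
Let $K$ be the connected component of $Q\cap\partial U_v$ that contains $T$.

A square $U_w$ meets $\partial U_v$ only if $w$ is adjacent to $v$.
These squares are open, and they are pairwise disjoint because no two neighbours of $v$ are adjacent.
They cover $K$, so $K\subseteq U_w$ for a single neighbour $w=(\alpha,\beta)$.
We have $\alpha>0$ since $T\subseteq U_w$, and by reflecting in the $x$-axis we may assume $\beta>0$.
Thus $\alpha,\beta\in\{\frac12,1\}$, and at least one of them equals $1$.

From $T\subseteq U_w$ we get $b>\beta-1$, so $b+2r>\beta+\frac12\ge1$.
Hence $T$ contains the corner $(1,1)$, and $K$ also contains the segment $([a,a+2r]\cap[-1,1])\times\{1\}$.
This segment lies in $U_w$ too, so $a>\alpha-1$.
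Therefore
\[
\alpha-\tfrac14<x(q)<1\qquad\text{and}\qquad\beta-\tfrac14<y(q)<1 .
\]
It follows that $\|q-w\|<\frac12$ and $\|q-v\|>\frac34$, contrary to the choice of $v$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:no}]
We prove the contrapositive.
Let $S$ be a set of $k$ points with $\val(S)>1+2\mu$, and let $p\in S$.
By~\eqref{eq:mu}, $\cl(p)>2\lambda-\mu$.
So $P$ contains a closed square $Q_0$ centred at $p$ with radius $r_0\in(2\lambda-\mu,2\lambda)$.

We first show that every point of $Q_0$ is at distance less than $2\lambda$ from $V$.
This is clear if there are no corridors.
Otherwise, note that $r_0>\lambda>\gamma$ (we may assume $\eps<1/2$), and let $z$ be any point within distance $r_0-\gamma$ of $p$.
The square of radius $\gamma$ centred at $z$ lies in $P$ and meets at most one room.
If $z$ were in no room, then half of this square would avoid all rooms, and the corridors would have area at least $2\gamma^2$.
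So $z$ is in a room.
Hence every point of $Q_0$ is within distance $\rho+\gamma<2\lambda$ of $V$.

Now increase the radius of $Q_0$ by $1-2\lambda\ge0$.
The resulting square lies in $\bigcup_vU_v$ and has radius $r\in(1-\mu,1)\subseteq(3/4,1)$.
By Lemma~\ref{lem:confine} it lies in $U_{v(p)}$ for some $v(p)\in V$, so $\|p-v(p)\|<1-r<\mu$.

For distinct $p,q\in S$ we get $\|v(p)-v(q)\|>(1+2\mu)-2\mu=1$.
So the $k$ points $v(p)$ are distinct and pairwise non-adjacent, and $G$ has an independent set of size $j$.
\end{proof}

\section{Conclusions}

The approximation threshold for packing $k$ largest equal squares in a rectilinear polygon is $4/3$.
Both bounds come from the same configuration, two squares offset by half their side length.
Subsquares of relative size $3/4$ can be pushed apart inside them, and this lets us cut and splice packings without loss.
Larger subsquares must overlap, and this lets us encode a planar graph.

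Several questions remain open.
\begin{enumerate}
\item Can the factor $4/3$ be achieved with a practical running time? The number of states in our dynamic program is a polynomial of high degree.
\item What is the threshold for $\lambda>1/2$? For $\lambda=1$ we obtain the factor $6/5$, but our reduction does not apply.
\item What is the threshold for discs? In particular, can the factor $3/2$ of~\cite{Benkert} be improved?
\item What is the threshold for cubes in three dimensions? Both Claim~\ref{claim:cut} and the dynamic program depend on the dimension being two.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AS}
Mikkel Abrahamsen and Jack Stade.
Hardness of packing, covering and partitioning simple polygons with unit squares.
In \emph{Proc. FOCS}, 2024. arXiv:2404.09835.

\bibitem{ACW}
Anna Adamaszek, Parinya Chalermsook, and Andreas Wiese.
How to tame rectangles: Solving independent set and coloring of rectangles via shrinking.
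In \emph{Proc. APPROX/RANDOM}, 2015.

\bibitem{AKS}
Pankaj K. Agarwal, Marc van Kreveld, and Subhash Suri.
Label placement by maximum independent set in rectangles.
\emph{Computational Geometry}, 11(3--4):209--218, 1998.

\bibitem{BF}
Christoph Baur and S\'andor P. Fekete.
Approximation of geometric dispersion problems.
\emph{Algorithmica}, 30(3):451--470, 2001. Preliminary version in \emph{Proc. APPROX}, 1998.

\bibitem{Benkert}
Marc Benkert, Joachim Gudmundsson, Christian Knauer, Esther Moet, Ren\'e van Oostrum, and Alexander Wolff.
A polynomial-time approximation algorithm for a geometric dispersion problem.
In \emph{Proc. COCOON}, pages 166--175, 2006.

\bibitem{Biedl}
Therese Biedl, Anna Lubiw, Anurag Murty Naredla, Peter Dominik Ralbovsky, and Graeme Stroud.
Distant representatives for rectangles in the plane.
In \emph{Proc. ESA}, 2021. arXiv:2108.07751.

\bibitem{Bod96}
Hans L. Bodlaender.
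A linear-time algorithm for finding tree-decompositions of small treewidth.
\emph{SIAM Journal on Computing}, 25(6):1305--1317, 1996.

\bibitem{Bod98}
Hans L. Bodlaender.
A partial $k$-arboretum of graphs with bounded treewidth.
\emph{Theoretical Computer Science}, 209(1--2):1--45, 1998.

\bibitem{CH}
Timothy M. Chan and Sariel Har-Peled.
Approximation algorithms for maximum independent set of pseudo-disks.
\emph{Discrete \& Computational Geometry}, 48(2):373--392, 2012.

\bibitem{CCJ}
Brent N. Clark, Charles J. Colbourn, and David S. Johnson.
Unit disk graphs.
\emph{Discrete Mathematics}, 86(1--3):165--177, 1990.

\bibitem{FPT}
Robert J. Fowler, Michael S. Paterson, and Steven L. Tanimoto.
Optimal packing and covering in the plane are NP-complete.
\emph{Information Processing Letters}, 12(3):133--137, 1981.

\bibitem{GJ}
Michael R. Garey and David S. Johnson.
The rectilinear Steiner tree problem is NP-complete.
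\emph{SIAM Journal on Applied Mathematics}, 32(4):826--834, 1977.

\bibitem{HM}
Dorit S. Hochbaum and Wolfgang Maass.
Approximation schemes for covering and packing problems in image processing and VLSI.
\emph{Journal of the ACM}, 32(1):130--136, 1985.

\bibitem{EPTAS}
A near linear EPTAS for square packing in polygonal domains.
Preprint, arXiv:2612.49140.

\bibitem{PLW}
Micha{\l} Pilipczuk, Erik Jan van Leeuwen, and Andreas Wiese.
Approximation and parameterized algorithms for geometric independent set with shrinking.
In \emph{Proc. MFCS}, 2017. arXiv:1611.06501.

\bibitem{RRT}
S. S. Ravi, Daniel J. Rosenkrantz, and Giri K. Tayi.
Heuristic and special case algorithms for dispersion problems.
\emph{Operations Research}, 42(2):299--310, 1994.

\bibitem{Valiant}
Leslie G. Valiant.
Universality considerations in VLSI circuits.
\emph{IEEE Transactions on Computers}, 30(2):135--140, 1981.

\end{thebibliography}

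\end{document}
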